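# A short proof of the quadratic lifespan of α-SQG patches near the disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berti, Cuccagna, Gancedo and Scrobogna proved that, for $1<\alpha<2$ and large $s$, an α-SQG patch that is $\varepsilon$-close to the disk in $H^s$ stays $O(\varepsilon)$-close for a time of order $\varepsilon^{-2}$. We give a short, self-contained proof without paradifferential calculus. In arclength, the tangent angle solves a constant-coefficient dispersive equation, perturbed by a transport term and by a term that loses no derivatives. One cubic correction of the energy then suffices. The proof works for all $0<\alpha<2$ and all real $s>7/2$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, identify $\mathbb R^2$ with $\mathbb C$, and put $a\times b=\operatorname{Im}(\bar ab)$. The boundary $X(t,\cdot):\mathbb T\to\mathbb C$ of an α-SQG patch moves by

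$$
X_t(x)\times X'(x)=\frac{c_\alpha}{2\pi}\int_{\mathbb T}\frac{X'(x)\times X'(y)}{|X(x)-X(y)|^\alpha}\,dy,\qquad c_\alpha>0. \tag{1}
$$

This is the normal component of the contour dynamics equation. It is invariant under time-dependent, orientation-preserving changes of parameter. For $X=\rho e^{ix}$ with $\rho=1+h$, it reads

$$
-\rho(x)h_t(x)=\frac{c_\alpha}{2\pi}\int_{\mathbb T}\frac{\cos(x-y)[\rho(x)h'(y)-\rho(y)h'(x)]+\sin(x-y)[\rho(x)\rho(y)+h'(x)h'(y)]}{[\rho(x)^2+\rho(y)^2-2\rho(x)\rho(y)\cos(x-y)]^{\alpha/2}}\,dy. \tag{2}
$$

A classical solution is one that is $C^1$ in $(t,x)$ and satisfies (2) pointwise.

**Theorem.** *Let $0<\alpha<2$ and $s>7/2$. There are $\varepsilon_0,c,C>0$ with the following property. If $h_0\in H^s(\mathbb T;\mathbb R)$ and $\|h_0\|_{H^s}\le\varepsilon<\varepsilon_0$, then (2) has a unique classical solution*

$$h\in C\big([-c\varepsilon^{-2},c\varepsilon^{-2}];H^s\big)$$

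*with $h(0)=h_0$. It satisfies $\|h(t)\|_{H^s}\le C\varepsilon$ on this interval.*

**Previous results.** For $1<\alpha<2$ and $s\ge s_0$, with $s_0$ unspecified, this is Theorem 1.1 of Berti, Cuccagna, Gancedo and Scrobogna [2]. They develop a parameter-dependent paradifferential calculus, paralinearize (2), and verify a key cancellation by computer algebra. They then reduce to constant coefficients by repeated conjugations and perform a Birkhoff normal form step. Local existence is taken from [3, 6].

Montalto, Murgante and Scrobogna [11] used the same paralinearization to treat $0<\alpha<1$. In both proofs the number of conjugations tends to infinity as $\alpha\to1$. I know of no other proof.

**What is new.** The proof below uses Fourier series and elementary properties of Sobolev spaces. It needs no paralinearization, conjugation by flows, Hamiltonian structure or special functions, and it includes local existence and uniqueness. To my knowledge, the SQG case $\alpha=1$ and the explicit range $s>7/2$ are also new. The paralinearization formula of [2], which has independent interest, is neither used nor reproved.

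The main step is Lemma 1. In arclength the dispersion has constant coefficients. Moreover, the integrand defining the normal velocity is an odd function of differences of the tangent angle. Its nonlinear part therefore vanishes to third order, which compensates for the singularity of the kernel.

**Credit.** The tangent angle and length variables come from Hou, Lowengrub and Shelley [7]; see also Ambrose [1]. Constant-speed parametrizations are standard in the local theory of patches [3, 5, 6]. Kiselev and Luo [10] observed, for $0<\alpha<1$, that the curvature equation has a linear dispersive leading term. We use the modified energy method of Hunter, Ifrim, Tataru and Wong [8], which Ehrnström and Wang [4] applied to the fractional KdV equation. The idea of excluding three-wave resonances by convexity is from [2].

**Notation.** We rescale time so that $c_\alpha/2\pi=1$. Implicit constants depend only on $\alpha$ and the Sobolev exponent. We write $\hat u_j$ for Fourier coefficients, and

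$$\operatorname{av}u=\hat u_0,\qquad \langle j\rangle=\max(1,|j|),\qquad \|u\|_\sigma^2=\sum\langle j\rangle^{2\sigma}|\hat u_j|^2,\qquad \delta_zu(x)=u(x)-u(x-z).$$

The subspace of $H^\sigma$ with zero mean is $H_0^\sigma$. The Fourier multiplier with symbol $a(j)$ is $a(D)$, and $\partial^{-1}$ has symbol $1/(ij)$, set to zero at $j=0$.

Let $A(\theta)$ be an analytic map that commutes with translations. We write its linear and quadratic Taylor terms as

$$A_1=\sum a_1(j)\hat\theta_je^{ijx},\qquad A_2=\tfrac12\sum a_2(j,m)\hat\theta_j\hat\theta_me^{i(j+m)x},$$

with $a_2$ symmetric, and call $a_1,a_2$ their symbols.

## 2. The equation for the tangent angle

Parametrize a curve near the circle with constant speed:

$$Z'=i\ell e^{i\phi},\qquad \phi=x+\theta(x),\qquad \operatorname{av}\theta=0.\tag{3}$$

Here $\ell>0$ is independent of $x$, and the last condition fixes the origin of the parameter.

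For $\psi\in C([0,1];\mathbb C)$ put

$$P=\int_0^1\!\!\int_0^1\cos\big(\psi(a)-\psi(a')\big)\,da\,da',\qquad F=P^{-\alpha/2}\sin\psi(1),$$

where $F$ is defined when $\operatorname{Re}P>0$. We evaluate these functionals at

$$\psi(a)=\phi(x)-\phi(x-az)=az+\delta_{az}\theta(x).$$

For real $\theta$ this gives

$$z^2P=\Big|\int_{x-z}^xe^{i\phi}\Big|^2.\tag{4}$$

At $\theta=0$ we have $P=P_0(z):=q(z)^2/z^2$, where $q(z)=|2\sin(z/2)|$. In particular $P_0\gtrsim1$ for $|z|\le3\pi/2$.

Fix a smooth even function $\eta\ge0$, supported in $|z|\le 3\pi/2$, with $\sum_n\eta(z+2\pi n)=1$. Define

$$U(\theta)=\int_{\mathbb R}\eta(z)|z|^{-\alpha}F\,dz.$$

This makes sense for every small $\theta$, whether or not it comes from a closed curve.

For a closed curve, $|z|^{-\alpha}F$ is periodic in $z$ by (4), and the right side of (1) equals $-\ell^{2-\alpha}U$. In the time variable given by $d\tau=\ell^{-\alpha}dt$, equation (1) therefore says that

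$$Z_\tau=(T+iU)Z'\tag{5}$$

for some real function $T$. Differentiating in $x$ and dividing by $Z'$ gives

$$\ell_\tau/\ell+i\theta_\tau=(T'-U\phi')+i(U'+T\phi').\tag{6}$$

The real part, together with $\operatorname{av}\theta_\tau=0$, determines $\ell_\tau$ and $T$:

$$\ell_\tau=-\ell\operatorname{av}(U\phi'),\qquad T=\partial^{-1}(U\phi')-\operatorname{av}\big(\theta'\,\partial^{-1}(U\phi')\big).\tag{7}$$

What remains is an equation for $\theta$ alone, whose right side has zero mean:

$$\theta_\tau=U'+T\phi'.\tag{8}$$

We solve (8) in Sections 3 and 4, and return to $h$ in Section 5.

## 3. Structure of the equation

**Lemma 1.** *Let $\sigma>3/2$. Near zero in $H^\sigma_0$, equation (8) has the form*

$$\theta_\tau=i\omega(D)\theta+V(\theta)\theta'+R(\theta).\tag{9}$$

*The maps $V$ and $R$ are analytic with values in $H^\sigma$, commute with translations, and are real for real $\theta$. Moreover $V(0)=R(0)=0$ and $R_1=0$.*

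*Proof.* Besides $F$, we use the functionals

$$Q=\int_0^1\cos\psi(a)\,da,\qquad G=P^{-\alpha/2}\cos\psi(1)-1,\qquad K=P^{-\alpha/2-1}Q\sin\psi(1)-\psi(1).$$

For $0<|z|\le3\pi/2$, give $H^\sigma$ the norm $|u|_z=\|u\|_{\sigma-1}+|z|\,\|u'\|_{\sigma-1}$. Uniformly in $z$ and in $a\in[0,1]$,

$$|u\tilde u|_z\lesssim|u|_z|\tilde u|_z,\qquad |z|\,\|u\|_\sigma\lesssim|u|_z,\qquad|\delta_{az}\theta|_z\le3|z|\,\|\theta\|_\sigma.$$

The first inequality follows from the Leibniz rule, because $H^{\sigma-1}$ is an algebra.

Let $\theta$ range over a small complex ball of $H_0^\sigma$, and measure all functions in $|\cdot|_z$. Then $\psi(a)=O(|z|)$. By their power series, $\sin\psi(1)=\psi(1)+O(|z|^3)$, and each of $\cos\psi(1)$, $Q$, $P$ is $1+O(z^2)$. Also $P=P_0(z)+O(\|\theta\|_\sigma)$. The binomial series about $P_0$ therefore converges, and shows that $P^{-\alpha/2}$ and $P^{-\alpha/2-1}$ are $1+O(z^2)$.

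Thus $F=O(|z|)$ and $G=O(z^2)$, while $K$ and $F-\psi(1)$ are $O(|z|^3)$. All of them are holomorphic in $\theta$. In the usual norms,

$$\|F\|_{\sigma-1}+\|G\|_\sigma\lesssim|z|,\qquad\|K\|_\sigma+\|F-\psi(1)\|_\sigma\lesssim z^2.\tag{10}$$

Since $|z|^{1-\alpha}$ is integrable near zero, $U$ is analytic with values in $H^{\sigma-1}$. By (7), $T$ is analytic with values in $H^\sigma$. By (10), so are

$$W=\int\eta|z|^{-\alpha}G\,dz,\qquad S=\int|z|^{-\alpha}\Big[\eta'\,\big(F-\psi(1)\big)-\alpha\eta\frac Kz\Big]dz.$$

Now write $U=\Lambda\theta+\int\eta\kappa\,dz$, where

$$\Lambda\theta=\int\eta|z|^{-\alpha}\delta_z\theta\,dz,\qquad \kappa=|z|^{-\alpha}\big(F-\psi(1)\big).$$

The operator $\Lambda$ is a Fourier multiplier. The derivative $\partial_x+\partial_z$ keeps $x-z$ fixed. It sends $\psi(1)$ to $\phi'(x)$ and, by (4), sends $z^2P$ to $2zQ$. Since $|z|^{-\alpha}F=(z^2P)^{-\alpha/2}\sin\psi(1)$, we get

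$$(\partial_x+\partial_z)\kappa=|z|^{-\alpha}\big(G\phi'(x)-\alpha K/z\big).$$

Multiply by $\eta$ and integrate by parts in $z$. There is no boundary term at $z=0$, by (10). The result is $U'=\Lambda\theta'+W\phi'+S$, so

$$U'+T\phi'=\Lambda\theta'+(W+T)\theta'+(W+T+S).$$

Since $F$ is odd in $\psi$, we have $U(0)=T(0)=0$, and hence $W+T+S$ vanishes at $\theta=0$. Take $V=W+T-W(0)$, and let $R$ be $W+T+S$ minus its linear part. The remaining terms are linear and commute with translations, so they form a Fourier multiplier. ∎

**Lemma 2.** *Let $v$ and $r$ be the symbols of $V_1$ and $R_2$. For nonzero integers $j,m$ with $j+m\ne0$,*

$$|r(j,m)|\lesssim\frac{|jm|}{|j+m|}.$$

*Moreover, $v$ and $r(\cdot,m)$ have $C^1$ extensions to real $\xi$ that satisfy*

$$|v(\xi)|+|\xi v'(\xi)|\lesssim1\quad(|\xi|\ge1),\qquad |r(\xi,m)|+|\xi\partial_\xi r(\xi,m)|\lesssim|m|\quad(|\xi|\ge2|m|).$$

*Proof.* We have $V_1=W_1+T_1$ and $R_2=W_2+S_2+T_2$. Put $\psi_z(a)=az$ and $e_\zeta(a)=1-e^{-ia\zeta}$. A mode $e^{i\xi x}$ of $\theta$ contributes $e^{i\xi x}e_{\xi z}$ to $\psi$. For example, the symbol of $W_2$ is

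$$\int\eta|z|^{-\alpha}\,d^2G(\psi_z)[e_{mz},e_{\xi z}]\,dz.$$

For fixed $m$, the symbols of $U_1,W_1,U_2,W_2,S_2$ thus all have the form $A(\xi)=\int L(z)[e_{\xi z}]\,dz$. Here $L(z)$ is a linear functional on $C([0,1];\mathbb C)$, smooth in $z\ne0$ and zero for $|z|\ge3\pi/2$.

Since $\xi\partial_\xi e_{\xi z}=z\partial_ze_{\xi z}$, integration by parts gives $\xi A'(\xi)=-\int(zL)'[e_{\xi z}]\,dz$. So if $\|L\|+\|zL'\|\lesssim\mu(z)$, then

$$|A(\xi)|+|\xi A'(\xi)|\lesssim\int_{|z|\le3\pi/2}\mu(z)\min(1,|\xi z|)\,dz.$$

The functionals $F,G,K$ are holomorphic near the compact segment $\{\psi_z:|z|\le3\pi/2\}$. As $G$ is even and $K$ is odd, $dG(\psi_z)$ and $d^2K(\psi_z)$ are $O(|z|)$. Also $e_{mz}$ and $z\partial_ze_{mz}$ are $O(|mz|)$. This gives the following bounds:

$$
\begin{array}{c|c|c}
\text{symbol of}&\mu(z)&|A|+|\xi A'|\\ \hline
U_1&|z|^{-\alpha}&O(|\xi|)\\
W_1&|z|^{1-\alpha}&O(1)\\
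U_2,\ W_2,\ S_2&|m|\,|z|^{1-\alpha}&O(|m|)
\end{array}
$$

By symmetry, the symbols in the last row are $O(\min(|j|,|m|))$ at $\xi=j$, and $\min(|j|,|m|)\le2|jm|/|j+m|$.

Finally, let $u_1,u_2$ be the symbols of $U_1,U_2$. By (7), the symbols of $T_1$ and, for $\xi+m\ne0$, of $T_2$ are

$$\frac{u_1(\xi)}{i\xi},\qquad\frac{u_2(\xi,m)+im\,u_1(\xi)+i\xi\,u_1(m)}{i(\xi+m)}.$$

For $|\xi|\ge1$, the last numerator is $O(|\xi m|)$ and its $\xi$-derivative is $O(|m|)$. All the stated bounds follow. ∎

Let $\Gamma$ be the set of triples $(j,k,m)$ of nonzero integers with sum zero. On $\Gamma$, put

$$\Omega(j,k,m)=\omega(j)+\omega(k)+\omega(m).$$

Call an integer quadruple $(j,k,m,p)$ *separated* if

$$j+k+m+p=0,\qquad m\ne0,\qquad|j|\ge4(|m|+|p|).$$

For such a quadruple and a function $b$ on $\Gamma$, put

$$\Delta b=b(j+p,k,m)-b(j,k+p,m).$$

**Lemma 3.** *The symbol $\omega$ is real, odd and $O(j^2)$. On $\Gamma$ we have $|\Omega|\gtrsim1$. For separated quadruples, $|\Delta(1/\Omega)|\lesssim|p|/|j|$.*

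*Proof.* We first show that

$$\omega(j)=j\big(\lambda(j)-\lambda(1)\big),\qquad\lambda(j)=\int_0^{2\pi}(1-\cos jz)\,q^{-\alpha}\,dz.\tag{11}$$

The linear part of (8) is $(\partial_x+\partial^{-1})U_1$. It vanishes on the modes $\pm1$, as (11) requires.

For the other modes, write $\theta=g+g''$ with $g$ a real trigonometric polynomial of zero mean. To first order in $g$, the function $(1-g')e^{i(x+g)}$ is a primitive of $ie^{i\phi}$. So, to first order,

$$z^2P=\big(1-g'(x)-g'(x-z)\big)\,q(z+\delta_zg)^2,\qquad\psi(1)=z+\delta_zg+\delta_zg''.$$

With $\beta=q^{-\alpha}\sin z=(q^{2-\alpha})'/(2-\alpha)$, this gives

$$U_1=\int_0^{2\pi}\Big[\beta'\,\delta_zg+\frac\alpha2\beta\,\big(g'(x)+g'(x-z)\big)+q^{-\alpha}\cos z\;\delta_zg''\Big]dz.$$

Using $\int\beta=0$ and integrating by parts, we see that the first two terms contribute

$$-\Big(1-\frac\alpha2\Big)\int\beta\,g'(x-z)\,dz=-\frac12\int q^{2-\alpha}g''(x-z)\,dz.$$

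In the third term use $\cos z=1-q^2/2$. The total is $U_1=(\lambda(D)-\lambda(1))g''$. Since $(\partial_x+\partial^{-1})g''=\theta'$, this proves (11).

Next, put

$$d_n=\lambda(n+1)-\lambda(n)=\int_0^{2\pi}\sin\big((n+\tfrac12)z\big)\,q^{1-\alpha}\,dz.$$

For $n\ge1$, expanding $\int_0^{2\pi}(q^{2-\alpha}\sin nz)'\,dz=0$ gives

$$(n+1-\tfrac\alpha2)\,d_n=(n-1+\tfrac\alpha2)\,d_{n-1}.$$

As $d_0>0$, the sequence $d_n$ is positive and decreasing. Hence $\omega(j)=O(j^2)$. The second differences

$$\omega(n+1)-2\omega(n)+\omega(n-1)=(n+1)d_n-(n-1)d_{n-1}=\tfrac\alpha2(d_n+d_{n-1})$$

are also positive and decreasing. For $m,n\ge1$, telescoping gives

$$\Phi(m,n):=\omega(m+n)-\omega(m)-\omega(n)=\frac\alpha2\sum_{a=1}^m\sum_{a'=1}^n(d_{a+a'-1}+d_{a+a'-2}).$$

Thus $\Phi(m,n)\ge\Phi(1,1)>0$. Also $\Phi(m,n)$ increases with $n$, while $\Phi(m,n)/n$ decreases. So for $n\le n'$,

$$0\le\frac1{\Phi(m,n)}-\frac1{\Phi(m,n')}\le\frac{1-n/n'}{\Phi(1,1)}.\tag{12}$$

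If $(j,k,m)\in\Gamma$ and $jk<0$, then

$$\Omega(j,k,m)=-\operatorname{sgn}(m)\,\Phi\big(|m|,\min(|j|,|k|)\big).$$

Every triple in $\Gamma$ can be put in this order, so $|\Omega|\gtrsim1$. For a separated quadruple, the formula applies to both triples in $\Delta(1/\Omega)$. The two minima are at least $3|j|/4$ and differ by at most $|p|$, so (12) gives the last claim. ∎

## 4. The energy estimate

Given three or four integers $j_i$ with sum zero, let $n_1\ge n_2\ge n_3\ge\cdots$ be the numbers $\langle j_i\rangle$ in decreasing order. If $a\ge0$ and $\sigma>a+\frac12$, then

$$\sum_{\sum j_i=0} n_1^{2\sigma}n_3^a\prod_i|\hat u^{(i)}_{j_i}|\lesssim\prod_i\|u^{(i)}\|_\sigma.\tag{13}$$

To see this, use $n_1\le3n_2$, apply Cauchy–Schwarz to the two highest frequencies, and sum the other factors in $\ell^1$.

To justify the computations we use the truncated weight $w(\xi)=|\xi|^{2\sigma}\eta(\xi/M)$ and the form $(u,\tilde u)_w=\sum w(j)\hat u_j\hat{\tilde u}_{-j}$. We have $|w^{(n)}(\xi)|\lesssim|\xi|^{2\sigma-n}$ for $n\le2$. Here and below, implicit constants do not depend on $M$.

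For $j+k+m=0$,

$$jw(k)+kw(j)=j\big(w(j+m)-w(j)\big)-mw(j)=O(n_1^{2\sigma}n_3).\tag{14}$$

Use the middle expression if $|m|$ is the smallest frequency, and the left one otherwise. By (13) and (14), for $\sigma>3/2$,

$$2(fu',u)_w=\sum_{j+k+m=0}i\big(jw(k)+kw(j)\big)\hat u_j\hat u_k\hat f_m=O\big(\|f\|_\sigma\|u\|_\sigma^2\big).\tag{15}$$

**Proposition 4.** *Let $\sigma>5/2$, and let $J$ be an interval containing $0$. Let $\theta\in C(J;H_0^{\sigma-1})$ be a real solution of (9) with $\sup_J\|\theta\|_\sigma\le\varepsilon$, where $\varepsilon$ is small. Then $\theta\in C(J;H^\sigma_0)$ and*

$$\|\theta(\tau)\|_\sigma^2\le\|\theta(0)\|_\sigma^2+C\varepsilon^3+C|\tau|\varepsilon^4.$$

*Proof.* **Step 1: the cubic term.** Since $\omega$ is odd, Lemma 1 and (15) give

$$\frac d{d\tau}(\theta,\theta)_w=2(V\theta'+R,\theta)_w=O(\|\theta\|_\sigma^3).\tag{16}$$

Letting $M\to\infty$ shows that $\|\theta\|_\sigma^2$ is Lipschitz in $\tau$. Together with weak continuity, this gives continuity in $H^\sigma$.

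By analyticity, $\|V-V_1\|_\sigma\lesssim\varepsilon^2$ and $\|R-R_2\|_\sigma\lesssim\varepsilon^3$. Using (15) again,

$$\frac d{d\tau}(\theta,\theta)_w=\sum_\Gamma\gamma(j,k,m)\,\hat\theta_j\hat\theta_k\hat\theta_m+O(\varepsilon^4),\tag{17}$$

where $\gamma$ is the symmetrization of $iv(m)(jw(k)+kw(j))+w(m)r(j,k)$.

We claim that, on $\Gamma$ and for separated quadruples respectively,

$$|\gamma|\lesssim n_1^{2\sigma}n_3,\qquad|\Delta\gamma|\lesssim(|m|+|p|)^2|j|^{2\sigma-1}.\tag{18}$$

The first bound follows from (14) and from $|w(m)r(j,k)|\lesssim|m|^{2\sigma-2}|jkm|$. For the second, write

$$
\begin{aligned}
3\gamma={}&iv(m)\big(jw(k)+kw(j)\big)+w(k)\big(imv(j)+r(j,m)\big)+w(j)\big(imv(k)+r(k,m)\big)\\
&+w(m)\big(ikv(j)+ijv(k)+r(j,k)\big).
\end{aligned}
$$

Fix $m$, put $k=-j-m$, and let $|j|\ge3|m|$. By Lemma 2, the second line is $O(m^2|j|^{2\sigma-1})$. The first line extends to real $j$. By Lemma 2 and the middle expression in (14), its $j$-derivative is $O(|m||j|^{2\sigma-1})$. For a separated quadruple, the segment from $j$ to $j+p$ lies in this region. The mean value theorem now gives (18).

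**Step 2: the correction.** Put $b=i\gamma/\Omega$ on $\Gamma$, and $b=0$ when one of its arguments vanishes. Then $b$ is symmetric, and by Lemma 3 it also satisfies (18). Define

$$B(f,u,\tilde u)=\sum_\Gamma b(j,k,m)\,\hat f_j\hat u_k\hat{\tilde u}_m.$$

By (13), $B$ is bounded on $(H^\sigma)^3$. We claim that also

$$|B(f\theta',\theta,\theta)|\lesssim\|f\|_\sigma\|\theta\|_\sigma^3.\tag{19}$$

For fixed $M$ we have $|b(j,k,m)|\le C_M|jkm|\le2C_Mk^2m^2$, and $\sum k^2|\hat\theta_k|\lesssim\|\theta\|_\sigma$. These bounds justify the rearrangements here and the termwise differentiation in Step 3.

Symmetrizing in the three copies of $\theta$ gives

$$B(f\theta',\theta,\theta)=\frac i3\sum_{j+k+m+p=0}\tilde b\;\hat\theta_j\hat\theta_k\hat\theta_m\hat f_p,$$

$$\tilde b=j\,b(j+p,k,m)+k\,b(j,k+p,m)+m\,b(j,k,m+p).$$

By (13) it suffices to prove $|\tilde b|\lesssim n_1^{2\sigma}n_3^2$, where the $n_i$ now refer to $(j,k,m,p)$. By symmetry, assume $|j|\ge|k|\ge|m|\ge1$. Put $\nu=|m|+|p|$.

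* If $|j|\ge4\nu$, the quadruple is separated and $n_3\ge\nu/2$. By (18),
$$\tilde b=j\,\Delta b-(m+p)\,b(j,k+p,m)+m\,b(j,k,m+p)=O(|j|^{2\sigma}\nu^2).$$
* If $|j|<4\nu$, then $n_3\ge|k|/8$. Since $|j+p|=|k+m|\le2|k|$, the first term of $\tilde b$ is $O(|j||k|^{2\sigma+1})=O(n_1^{2\sigma}k^2)$. The other two terms are $O(n_1^{2\sigma}|km|)$.

This proves (19).

**Step 3: conclusion.** Since $i\Omega b=-\gamma$, equation (9) gives

$$\frac d{d\tau}B(\theta,\theta,\theta)=-\sum_\Gamma\gamma\,\hat\theta_j\hat\theta_k\hat\theta_m+3B(V\theta'+R,\theta,\theta).$$

The last term is $O(\varepsilon^4)$, by (19) and the boundedness of $B$. Adding (17),

$$\frac d{d\tau}\Big[(\theta,\theta)_w+B(\theta,\theta,\theta)\Big]=O(\varepsilon^4).$$

Integrate, use $B(\theta,\theta,\theta)=O(\varepsilon^3)$, and let $M\to\infty$. ∎

**Corollary 5.** *Let $\sigma>5/2$, and let $\theta_0\in H_0^\sigma$ be real with $\|\theta_0\|_\sigma\le\varepsilon$, where $\varepsilon$ is small. Then (8) has a solution $\theta\in C([-c\varepsilon^{-2},c\varepsilon^{-2}];H_0^\sigma)$ with $\theta(0)=\theta_0$ and $\|\theta\|_\sigma\le4\varepsilon$. On any interval, small solutions that are continuous in $H_0^\sigma$ are determined by their initial data.*

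*Proof.* Project (9) and the datum onto the frequencies $1\le|j|\le n$. The resulting ODE satisfies (16). So its solution exists for $|\tau|\le1$ and has norm at most $2\|\theta_0\|_\sigma$. Its time derivative is bounded in $H^{\sigma-2}$, uniformly in $n$. By Arzelà–Ascoli, a subsequence converges in $C([-1,1];H^{\sigma-1})$. The limit obeys the same $H^\sigma$ bound, and it solves (9) by Lemma 1 with exponent $\sigma-1$.

Suppose the solution has been constructed on $[0,\tau]$ with norm at most $4\varepsilon$, where $\tau\le c\varepsilon^{-2}$. For small $c$ and $\varepsilon$, Proposition 4 gives $\|\theta(\tau)\|_\sigma\le2\varepsilon$. The solution therefore extends to $[0,\tau+1]$ with norm at most $4\varepsilon$. Iterating in both time directions proves existence. Continuity in $H^\sigma$ follows from Proposition 4.

The difference $u=\theta-\tilde\theta$ of two small solutions satisfies $u_\tau=i\omega(D)u+V(\theta)u'+f$, where

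$$f=\big(V(\theta)-V(\tilde\theta)\big)\tilde\theta'+R(\theta)-R(\tilde\theta).$$

Lemma 1 with exponent $\sigma-1>3/2$ gives $\|f\|_{\sigma-1}\lesssim\|u\|_{\sigma-1}$. Now (15) with exponent $\sigma-1$ and Gronwall's inequality give uniqueness. ∎

## 5. Proof of the Theorem

We use the following standard fact (cf. [9]). Let $\sigma>3/2$, and let $\chi-x$ be real and small in $H^\sigma$. Then

$$\|f\circ\chi^{-1}\|_\sigma\lesssim\|f\|_\sigma,\quad\text{and }f\circ\chi^{-1}\in H^\sigma\text{ depends continuously on }(f,\chi).\tag{20}$$

Indeed, both statements hold for $f\in H^a$ with $0\le a\le1$, by change of variables, interpolation and density. For $1\le a\le\sigma$, they pass from $a-1$ to $a$ by the formula $(f\circ\chi^{-1})'=(f'/\chi')\circ\chi^{-1}$ and the product law $H^{a-1}\cdot H^{\sigma-1}\subset H^{a-1}$.

From now on let $\sigma=s-1>5/2$. We use (20) with both exponents $\sigma$ and $s$.

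**From $h$ to $\theta$.** Let $X=(1+h)e^{ix}$ with $\|h\|_s$ small. Then $X'=i|X'|e^{i\vartheta}$, where $\vartheta=x-\arctan\frac{h'}{1+h}$. Put

$$\ell=\operatorname{av}|X'|,\qquad\chi(x)=x_0+\ell^{-1}\int_0^x|X'|,$$

with $x_0$ chosen so that $\operatorname{av}((\vartheta-\chi)\chi')=0$. The algebra property gives

$$\|\chi-x\|_s+\|\vartheta-\chi\|_\sigma\lesssim\|h\|_s.$$

The curve $Z=X\circ\chi^{-1}$ satisfies (3) with $\theta=(\vartheta-\chi)\circ\chi^{-1}$. By (20), $\|\theta\|_\sigma\lesssim\|h\|_s$.

**Construction of the curve.** Let $Z_0,\ell_0,\theta_0$ correspond to $h_0$. Corollary 5 gives a solution of (8) with $\|\theta\|_\sigma\lesssim\varepsilon$ for $|\tau|\le c\varepsilon^{-2}$. Define $\ell>0$ by (7) and $\ell(0)=\ell_0$, and put $Y=i\ell e^{i\phi}$. Then (6) holds, which means that $Y_\tau=((T+iU)Y)'$. Set

$$Z(\tau)=Z_0+\int_0^\tau(T+iU)Y\,d\tau',\qquad t(\tau)=\int_0^\tau\ell^\alpha\,d\tau'.\tag{21}$$

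Then $Z$ is periodic in $x$, $Z'=Y$, and (5) holds. The map $Z$ is $C^1$ in $(\tau,x)$ and continuous with values in $H^s$. Each curve is simple, by (4). Hence $Z$ solves (1).

**The curve stays near the unit circle.** Let $\mathcal D(t)$ be the enclosed domain, and put $\zeta=Z(x)-Z(y)$. For a smooth function $g$ on the plane, (1) and symmetrization in $x,y$ give

$$\frac d{dt}\int_{\mathcal D}g=\int g(Z)\,Z_t\times Z'\,dx=\frac12\iint\big[g(Z(x))-g(Z(y))\big]\frac{Z'(x)\times Z'(y)}{|\zeta|^\alpha}\,dx\,dy.$$

This vanishes for $g=1$. It also vanishes when $g$ is the identity map, because

$$(2-\alpha)\,i\zeta\,\frac{Z'(x)\times Z'(y)}{|\zeta|^\alpha}=Z'(y)\,\partial_x|\zeta|^{2-\alpha}+Z'(x)\,\partial_y|\zeta|^{2-\alpha}.$$

So the area and centroid of $\mathcal D$ keep their initial values, which are $\pi+O(\varepsilon)$ and $O(\varepsilon)$.

By (3), $Z=\operatorname{av}Z+\ell\,(e^{ix}+O(\varepsilon))$ in $H^s$. Thus the area is $\pi\ell^2(1+O(\varepsilon))$ and the centroid is $\operatorname{av}Z+O(\ell\varepsilon)$. It follows that

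$$\ell=1+O(\varepsilon),\qquad\|Z-e^{ix}\|_s\lesssim\varepsilon.$$

In particular, after reducing $c$, the solution is defined for $|t|\le c\varepsilon^{-2}$.

**Return to $h$.** Write $e^{-ix}Z=e^{f+ig}$ with $f,g$ real and $\|f\|_s+\|g\|_s\lesssim\varepsilon$. Put

$$h=(e^f-1)\circ(x+g)^{-1}.$$

Then $(1+h)e^{ix}$ is a reparametrization of $Z$ and is $C^1$ in $(t,x)$. So $h$ is a classical solution of (2), and $h(0)=h_0$. By (20), $h$ is continuous in $H^s$ and $\|h(t)\|_s\lesssim\varepsilon$.

**Uniqueness.** Let $h\in C(I;H^s)$ be any small classical solution on an interval $I$. Since $s>7/2$, we have $X\in C(I;C^3)$. After the substitution $y=x-z$, the integrand in (1) and its $x$-derivative are $O(|z|^{1-\alpha})$. Hence $h_t\in C(I;C^1)$. The same then holds for $\chi_t$ and for

$$Z_t=(X_t-\chi_tX'/\chi')\circ\chi^{-1}.$$

This justifies the computation in Section 2, so the angle $\theta\in C(I;H_0^\sigma)$ solves (8) in the time $\tau$. Corollary 5 determines $\theta$ from the initial datum. Then (7) and (21) determine $\ell$, $Z$ and $t(\tau)$, and hence $h$.

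Finally, consider any classical solution that is continuous in $H^s$ and has datum $h_0$. The set of times at which it equals the solution constructed above is closed and contains $0$. Near each such time both solutions are small, so by the preceding paragraph this set is also open. The two solutions therefore coincide. ∎
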